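\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Non-Reversible Small World Mixing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mixing time of a random walk with drift on the cycle
of length $n$ with $k$ random chords, for
$\log^4 n\le k\le n^{1-\delta}$. The walk has cutoff at an explicit
time of order $(n/k)\log n$. For $k=n^\gamma$ the mixing time was
known to lie between $n^{1-\gamma}$ and $n^{2-2\gamma}$, up to
logarithmic factors, and our result settles the problem, left open by
Gerencs\'er, of finding its order. In this case the drift attains the
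optimal order among all chains on the graph with uniform stationary
distribution.
\end{abstract}

\section{Introduction}

This paper concerns a random walk that drifts around a cycle to which
a small number of random chords has been added. Neither the drift nor
the chords can remove diffusive behavior alone. Every doubly
stochastic chain on the bare cycle needs order $n^2$ steps to mix
\cite{G11}, and with $k$ chords every symmetric chain still needs
order $(n/k)^2$ steps. Gerencs\'er \cite{G14} studied the two together
for $k=n^\gamma$, $0<\gamma<1$. He bounded the mixing time between
$n^{1-\gamma}$ and $n^{2-2\gamma}$, up to logarithmic factors, and
left its order open. His simulations indicated a strong speed-up.

We make two findings. First, the speed-up is fully quadratic: the
mixing time has order $(n/k)\log n$, and we compute the constant.
Second, there is cutoff both from a typical vertex and from the worst
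vertex, and for $k=n^\gamma$ the two cutoff times differ by a constant
factor. The precise statements are \eqref{eq:main} and
\eqref{eq:fixed} below.

\subsection{The Model}

Fix $0<\delta<1$ and set $D=\lfloor 1/\delta\rfloor$. Fix $p>q\ge0$
and $a>0$ with $p+q+Da\le1$. Let $k=k(n)$ satisfy
$$ \log^4 n\le k\le n^{1-\delta}, \qquad\text{and set}\qquad
L=\frac{n}{2k}. $$
Let $z_1,\ldots,z_{2k}$ be independent uniform points of $\Z/n\Z$,
called \emph{endpoints}. The $i$th \emph{chord} joins $z_{2i-1}$ and
$z_{2i}$, and we write $z_{j^*}$ for the partner of $z_j$. A
\emph{hub} is a vertex that carries an endpoint. The cycle together
with the chords is denoted by $G$.

The walk $(X_t)$ steps from $x$ to $x+1$ with probability $p$, and to
$x-1$ with probability $q$. For each $j$ with $z_j=x$ it steps to
$z_{j^*}$ with probability $a$. Otherwise it stays at $x$. This is
well defined if no vertex carries more than $D$ endpoints, in which
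case we call $G$ \emph{feasible}. Feasibility fails with probability
at most $nL^{-D-1}=O(n^{1-\delta(D+1)})$, a negative power of $n$. The
transition matrix $P$ is doubly stochastic, so the uniform
distribution $\pi$ is stationary.

These are the homogeneous chains of \cite{G14}. There the chords form
either a uniform set of $\lceil n^\gamma\rceil$ pairs (model M2) or a
binomial random graph of the corresponding density (model M3). Our
results apply to both. Indeed, our chords include no loop and no
repeated pair with probability $1-O(k/n)$, and given this they form a
uniform set of $k$ pairs. For M3, condition on the number of chords,
which is concentrated.

\subsection{Mixing Time}

Let $\norm{\cdot}$ denote total variation distance, and define
$$ d_x(t)=\norm{P^t(x,\cdot)-\pi},\qquad
\tau(\eps)=\min\{t:\ \max_x d_x(t)\le\eps\}. $$
If $G$ is not feasible we set $d_x(t)=1$. Recall that $d_x(t)$ is
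non-increasing in $t$. Put
$$ v=p-q,\qquad \theta=\frac{a}{v+2a},\qquad
h=-\theta\log\theta-(1-\theta)\log(1-\theta), $$
and
$$ H=\tfrac12\log(nk),\qquad t_0=\frac{LH}{vh},\qquad
t_1=t_0+\frac{L\log k}{v}. $$
Our main result, which is the combination of Propositions
\ref{prop:upper} and \ref{prop:lower}, is that for every fixed
$0<\eps<1$,
\begin{equation}\label{eq:main}
\tau(\eps)=(1+o(1))\,t_1
=(1+o(1))\,\frac{n}{2kv}\Big(\log k+\frac{\log(nk)}{2h}\Big),
\end{equation}
where $o(1)$ tends to $0$ in probability. From a fixed vertex,
Propositions \ref{prop:fixedupper} and \ref{prop:fixedlower} give
the following limits in probability:
\begin{equation}\label{eq:fixed}
d_0(t)\to
\begin{cases}
1&\text{if } (t-t_0)/(L\sqrt{\log n})\to-\infty,\\
0&\text{if } (t-t_0)/(L\sqrt{\log n})\to+\infty.
\end{cases}
\end{equation}

The terms have simple meanings. The walk meets a hub about every $L/v$
steps. It finally leaves from the far end of the chord with
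probability about $\theta$, and so gains entropy $h$. A sequence of
such decisions determines its position up to roughly $\sqrt L$, so the
entropy needed is $\log(n/\sqrt L)=H+O(1)$. The worst starting vertex
must first traverse a chordless arc of length about $L\log k$.

We write $\Pr,\E$ for probability and expectation over all the
randomness, and $\Q^G_x$ for the law of the walk from $x$ in a given
graph. Positive constants $c,C$ depend only on $\delta,p,q,a$ unless
stated otherwise, $n$ is always large, and a.a.s.\ means with
probability tending to $1$.

\subsection{Remarks}

\begin{itemize}

\item The closest earlier work besides \cite{G14} is that of
Gerencs\'er and Hendrickx \cite{GH19,GH23}. They consider
deterministic motion along the cycle, with polynomially many random
hubs joined by a complete graph or an expander, and bound the absolute
spectral gap below by $k/n$ up to logarithmic factors. For
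non-reversible chains this does not give a comparable bound on the
mixing time, which \cite{GH23} describes as out of reach.

\item For fixed $k$, a mixing time $O(n^{(k+2)/(k+1)})$ was obtained
by Gerencs\'er \cite{G23} for $k=1$, and by Feng and Gerencs\'er
\cite{FG} in general. With linearly many chords, the simple random
walk mixes in time of order $\log^2n$ \cite{AL}. We do not treat
$k<\log^4n$ or $k=n^{1-o(1)}$.

\item The random positions of the hubs are essential. If the hubs are
equally spaced, the mixing time is at least of order $(n/k)^2$ even
with a drift \cite{G14}.

\item Quadratic speed-ups by non-reversibility go back to the lifted
chains of \cite{DHN,CLP}. Here the state space is not enlarged; see
Section \ref{sec:speed}.

\item Cutoff at an entropic time is known for many random chains, see
\cite{BLPS,BCS,HSS,BP}. In those models a positive fraction of the
vertices have random neighbors. Our second moment argument adapts two
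ideas from random walks on random Cayley graphs \cite{DH,HO}: one
restricts to typical paths, and a random generator that is used only
once makes the outcome uniform. Contracting intervals of the cycle to
obtain a classical random graph, as in Step 3 of Section
\ref{sec:all}, is a device used in \cite{BBY} and \cite{G14}.

\end{itemize}

\section{Upper Bound}

Throughout the proofs,
$$ T=\Big\lceil \frac4v\Big(1+\frac1h\Big)L\log n\Big\rceil,\qquad
\ell=\lfloor\sqrt L\rfloor. $$
Since $vh\le\log2$, we have $0.7\,L\log n\le t_0\le t_1\le T/4$. The
assumptions on $k$ imply that $(\log n)^3/k$, and any fixed power of
$\log n$ divided by a fixed positive power of $L$, are $O(k^{-c})$.

For an integer $0\le g\le L\log k$, let $\Pr_g$ be the law $\Pr$
conditioned on there being no endpoint in $[0,g)$. The case $g>0$ is
needed only for the lower bound. Under $\Pr_g$ the graph is still
feasible with probability $1-O(k^{-c})$.

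\subsection{Routes}

We first describe a simplified process that never steps backwards.
Let $B_{s,i}$, for $s\ge0$ and $1\le i\le k$, be independent
Bernoulli$(\theta)$ \emph{coins}, independent of $G$. Define a
permutation $\sigma_s$ of $\Z/n\Z$ as follows. For $i=1,\ldots,k$ in
turn, transpose the two ends of chord $i$ if $B_{s,i}=1$, and then
apply $x\mapsto x+1$. The \emph{route} is
$$ \xi_0=0,\qquad \xi_{s+1}=\sigma_s(\xi_s). $$
It \emph{crosses} a chord at time $s$ if the transposition of that
chord moves it during this step.

A \emph{pattern} $\omega$ consists of times
$0\le s_1<\cdots<s_r<T$, bits $b_1,\ldots,b_r$, and vertices
$w_1,\ldots,w_r$. Set $s_0=0$ and $w_0=0$. The pattern is \emph{tame}
if
\begin{itemize}
\item $r\le 2T/L$, and $s_i-s_{i-1}>\ell$ for $1\le i\le r$;
\item the cyclic distances between $w_0,\ldots,w_r$ all exceed $3T$.
\end{itemize}
A tame pattern defines a path $x_0=0,x_1,\ldots,x_T$, where
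$x_{s+1}=w_i+1$ if $s=s_i$ and $b_i=1$ for some $i\ge1$, and
$x_{s+1}=x_s+1$ otherwise. Put $u_i=x_{s_i}$. The pieces of this path
lie in the disjoint intervals $[w_i,w_i+T]$. Hence the path is
self-avoiding, and the points $0,u_1,w_1,\ldots,u_r,w_r$ are at mutual
distance more than $\ell$. Let $Z$ consist of $x_0,\ldots,x_{T-1}$ and
all vertices within distance $\ell$ of these $2r+1$ points.

Let $A(\omega)$ be the event that for each $1\le i\le r$ a chord joins
$u_i$ to $w_i$, that its coin at time $s_i$ equals $b_i$, and that the
other $2k-2r$ endpoints lie outside $Z$. On this event $\xi_s=x_s$ for
$s\le T$. The events $A(\omega)$ are disjoint. If one of them occurs
we call the route \emph{regular}, with pattern $\omega$. Define
$$ J_s=\sum_{i\ge1:\ s_i<s}
\Big(b_i\log\frac1\theta+(1-b_i)\log\frac1{1-\theta}\Big). $$
Given $G$ and a regular route, a second route with independent coins
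agrees with it up to time $s\le T$ with probability exactly
$e^{-J_s}$.

In the \emph{free pattern}, each time in $[g,T)$ is chosen
independently with probability $1/L$. The $b_i$ are
Bernoulli$(\theta)$ and the $w_i$ are uniform, all independently.

\begin{lem}\label{lem:free}
Under $\Pr_g$ the route can be coupled with the free pattern so that,
with probability $1-O(k^{-c})$, it is regular and has that pattern.
Consequently, for $g\le s\le T$ and $0\le y\le\log n$,
\begin{equation}\label{eq:J}
\Pr_g\Big[\xi\text{ is regular and }
\Big|J_s-\frac{h(s-g)}L\Big|\le y\Big]
\ge1-Ck^{-c}-2e^{-cy^2/\log n}.
\end{equation}
\end{lem}

\begin{proof}
By a Chernoff bound for $r$ and union bounds for the other conditions,
the free pattern fails to be tame with probability at most
$$ e^{-cT/L}+C\Big(\frac\ell L+\frac{T\ell}{L^2}
+\frac{T^2}{L^2}\cdot\frac Tn\Big)=O(k^{-c}). $$
Fix a tame pattern $\omega$ whose times lie in $[g,T)$. Its free
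probability is
$$ L^{-r}(1-1/L)^{T-g-r}\,n^{-r}e^{-J_T}. $$
The points $u_i,w_i$ with $i\ge1$ lie outside $[0,g)$, so
$$ \Pr_g[A(\omega)]
=\frac{\prod_{i=0}^{r-1}(2k-2i)}{(n-g)^{2r}}
\Big(1-\frac{|Z\setminus[0,g)|}{n-g}\Big)^{2k-2r}e^{-J_T}. $$
Here $|Z\setminus[0,g)|\le T-g+(2r+1)(2\ell+1)$. Since $2k/n=1/L$, the
ratio of the second probability to the first is at least
$$ \exp\Big(-C\Big(\frac{r^2}k+\frac{(r+1)\ell}L
+\frac{T^2}{Ln}\Big)\Big)=1-O(k^{-c}). $$
Summing over $\omega$ gives the coupling. In the free pattern, $J_s$
is a sum of $s-g$ independent bounded variables, each with mean $h/L$
and variance $O(1/L)$. Bernstein's inequality gives \eqref{eq:J}.
\end{proof}

Let $(S_t)$ be the walk on $\Z$ from $0$ with steps $1,-1,0$ of
probabilities $p,q,1-p-q$, independent of $G$ and the coins. For
$L\le t\le T/2$ put
$$ s_\pm=\lfloor vt\rfloor\pm\lceil\sqrt t\log n\rceil. $$
Then $0\le s_-\le s_+\le T$ and $s_\pm=vt+o(L)$. Hoeffding's
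inequality and the local limit theorem give
\begin{equation}\label{eq:S}
\Pr[S_t\notin[s_-,s_+]]\le\frac1n,\qquad
\max_m\Pr[S_t=m]\le\frac C{\sqrt L}.
\end{equation}
Let $\mu_t$ be the conditional law of $\xi_{\max(S_t,0)}$ given $G$.

\begin{lem}\label{lem:couple}
For $L\le t\le T/2$,
$$ \E_g\Big[\norm{P^t(0,\cdot)-\mu_t}
+\Q^G_0[X\text{ visits }-\ell\text{ by time }t]\ ;\
G\text{ feasible}\Big]=O(k^{-c}). $$
\end{lem}

\begin{proof}
We begin with the passage through one chord. Let $\rho_m$ be the
hitting time of $m$ by $S$. Take two copies of $\Z$ with their origins
joined by a chord, and run the walk from one origin. Its coordinate in
$\Z$ is a copy of $S$. Let $\zeta_m$ be the first time the coordinate
equals $m$, and let $\beta_m$ be the indicator that the walk is then
on the other line. Put $R=\lceil\log^2n\rceil$. We claim that
\begin{equation}\label{eq:passage}
\norm{\mathrm{Law}(\zeta_\ell,\beta_\ell)
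-\mathrm{Law}(\rho_\ell)\otimes\mathrm{Bernoulli}(\theta)}
\le CR/\sqrt\ell.
\end{equation}

At each visit to an origin the walk crosses the chord with probability
$a$, and goes to coordinate $R$ without returning with probability
$v_R=v/(1-(q/p)^R)$. Otherwise it returns to the same origin. Thus
$\theta_R=\Pr[\beta_R=1]$ satisfies
$\theta_R=\frac a{a+v_R}(1-\theta_R)$, which gives
$\theta_R=\theta+O((q/p)^R)$. Also $\beta_\ell=\beta_R$ except with
probability at most $(q/p)^R$.

The variable $\zeta_\ell-\zeta_R$ is independent of
$(\zeta_R,\beta_R)$, and is a sum of $\ell-R$ independent copies of
$\rho_1$. Since $1-p-q>0$, the law of $\rho_1$ dominates a positive
multiple of the uniform law on $\{1,2\}$. So, except with
exponentially small probability, the sum contains at least $c\ell$
fair coins, and shifting it by $j$ changes its law by at most
$Cj/\sqrt\ell$. As $\E\zeta_R=R/v$, the law of $(\zeta_\ell,\beta_R)$
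is within $CR/\sqrt\ell$ of the product law of
$(\zeta_\ell-\zeta_R,\beta_R)$. Since $\zeta_\ell$ has the law of
$\rho_\ell$, this proves \eqref{eq:passage}.

Now fix a feasible $G$. Call a chord \emph{isolated} if neither of its
endpoints has another endpoint within distance $\ell$. We couple $X$
with $(\xi,S)$ in alternating phases. First $X$ and $S$ make the same
increments, until $X$ reaches the next hub of the route, say $\xi_s$.
This happens at time $\rho_s$. A \emph{passage phase} follows, which
ends when $X$ is $\ell$ steps clockwise of one end of the chord. By
\eqref{eq:passage}, we can make its duration equal to
$\rho_{s+\ell}-\rho_s$, and its exit side agree with the coin of the
route at time $s$, except with probability $CR/\sqrt\ell$. The two
paths during the phase are drawn from their conditional laws. We then
return to equal increments, and continue through the hubs that the
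route meets before time $T$.

We abandon the coupling, and let the processes run independently, in
each of the following cases:
\begin{itemize}
\item there is an endpoint within distance $\ell$ of $0$, or the route
meets a chord that is not isolated, or it meets more than $2T/L$ hubs;
\item the matching in a passage phase fails;
\item during some phase, $S$ or the coordinate of $X$ falls $\ell$
below its value at the start of that phase.
\end{itemize}
The strong Markov property shows that $X$ and $(\xi,S)$ have the
correct laws. The first case implies that the route is not regular.
The other two have total probability at most
$C(T/L)(R/\sqrt\ell+(q/p)^\ell)=O(k^{-c})$.

Suppose that the route is regular and the coupling is not abandoned.
Then $X_t=\xi_{S_t}$, unless $S_t<0$ or $t$ lies in a passage phase.
In the last case $|S_t-s_i|<\ell$ for some $i\ge1$. Since $S_t$ is
independent of the route, Lemma \ref{lem:free} bounds the probability
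of this by $2\ell/L+O(k^{-c})$. Finally, up to time $t$ the walk stays
in $(-\ell,T+\ell]$ or within distance $T+\ell$ of one of
$w_1,\ldots,w_r$. So it does not visit $-\ell$.
\end{proof}

\subsection{Upper Bound from a Fixed Vertex}

The main estimate says that two different routes collide essentially
no more often than two independent uniform points.

\begin{lem}\label{lem:collide}
Let $\xi,\xi'$ be routes in the same random graph, with independent
coins $B,B'$, and let $0\le m,m'\le T$. Let $F$ be the event that both
routes are regular, that $\xi_m=\xi'_{m'}$, and that the sequences
$(\xi_s)_{s\le m}$ and $(\xi'_s)_{s\le m'}$ are different. Then
$$ \Pr[F]\le\frac1{n-2T-2k}. $$
\end{lem}

\begin{proof}
Call a chord \emph{new} if $\xi$ does not cross it before time $m$. We
first show that on $F$ the route $\xi'$ crosses a new chord before
time $m'$. Suppose that it does not. Let $y_1,\ldots,y_r$ be the far
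ends of the chords crossed by $\xi$ before time $m$, in order, and let
$y_0=0$. The intervals $I_i=[y_i,y_i+T]$ are disjoint, and
$\xi_m\in I_r$. For $i<r$, the only place in $I_i\setminus\{y_i\}$
where $\xi'$ can cross a chord is the place where $\xi$ leaves $I_i$.
For $i=r$ there is no such place. If $\xi'$ omits one of these
crossings, it stays in the current interval up to time $m'$. To end in
$I_r$ it must therefore make all $r$ crossings, at the same times as
$\xi$. The position in $I_r$ then determines the time. So $m=m'$ and
the two sequences coincide, a contradiction.

For $1\le j\le2k$ and $s<m'$, let $E_{j,s}$ be the event that the
first crossing of a new chord by $\xi'$ occurs at time $s$, from
endpoint $j$ to endpoint $j^*$. These events are disjoint, and they
cover $F$. Fix $j,s$, and let $e$ be the chord of $j$. Delete $e$, and
let $\tilde\xi,\tilde\xi',\tilde\sigma'_u$ be the resulting routes and
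permutations, using the same coins. Let $\tilde E$ be the event that
\begin{enumerate}
\item[(i)] no chord other than $e$ has an endpoint at $z_j$;
\item[(ii)] there is no $u<m$ with $\tilde\xi_u=z_j$ and $B_{u,e}=1$;
\item[(iii)] $s$ is the first time $u$ with $\tilde\xi'_u=z_j$ and
$B'_{u,e}=1$;
\item[(iv)] every chord crossed by $\tilde\xi'$ before time $s$ is
crossed by $\tilde\xi$ before time $m$.
\end{enumerate}
Condition on all coins and all endpoints except $z_{j^*}$. This
determines $\tilde E$ and all objects with a tilde, and leaves
$z_{j^*}$ uniform.

Suppose that $\tilde E$ holds, and that $z_{j^*}$ differs from the
other endpoints, from $\tilde\xi_u$ for $u<m$, and from $\tilde\xi'_u$
for $u<s$. Then restoring $e$ changes neither the first route up to
time $m$ nor the second up to time $s$, and $E_{j,s}$ occurs. Hence
\begin{equation}\label{eq:restore}
\Pr[E_{j,s}]\ge\frac{n-2T-2k}{n}\,\Pr[\tilde E].
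\end{equation}

Conversely, suppose that $F\cap E_{j,s}$ occurs. Since $\xi'$ is
regular, $e$ is isolated, and $\xi'$ meets it exactly once before time
$T$. The route $\xi$ does not cross $e$ before time $m$. It follows
that $\tilde E$ holds, and that
$$ \tilde\sigma'_{m'-1}\circ\cdots\circ\tilde\sigma'_{s+1}
(z_{j^*}+1)=\tilde\xi_m. $$
The map on the left is a permutation, so exactly one value of
$z_{j^*}$ solves this equation. Together with \eqref{eq:restore} this
gives
$$ \Pr[F\cap E_{j,s}]\le\frac{\Pr[\tilde E]}n
\le\frac{\Pr[E_{j,s}]}{n-2T-2k}. $$
Sum over $j$ and $s$.
\end{proof}

\begin{prop}\label{prop:fixedupper}
If $\sqrt{\log n}\le\lambda\le\frac12\log n$ and
$t=\lceil t_0+\lambda L\rceil$, then
$$ \E\,d_0(t)\le Ck^{-c}+Ce^{-c\lambda^2/\log n}. $$
\end{prop}

\begin{proof}
Let $\mathcal T$ be the event that the route is regular, that
$S_t\in[s_-,s_+]$, and that $J_{s_-}\ge H+hv\lambda/2$. We have
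$hs_-/L=H+hv\lambda+o(1)$. So \eqref{eq:J} with $y=hv\lambda/3$, and
\eqref{eq:S}, give
$$ \Pr[\mathcal T^c]\le Ck^{-c}+2e^{-c\lambda^2/\log n}. $$
Define $\nu(y)=\Pr[\mathcal T,\ \xi_{S_t}=y\mid G]$, so that
$\nu\le\mu_t$.

Take two independent copies $(\xi,S)$ and $(\xi',S')$ in the same
graph. Then $\E\sum_y\nu(y)^2$ is the probability that both satisfy
$\mathcal T$ and $\xi_{S_t}=\xi'_{S'_t}$. Conditioning on $S_t,S'_t$,
Lemma \ref{lem:collide} bounds the contribution of pairs whose stopped
routes differ. Given $G$ and a first copy satisfying $\mathcal T$, the
stopped routes coincide with probability at most
$e^{-H-hv\lambda/2}\cdot C/\sqrt L$, by \eqref{eq:S}. As
$ne^{-H}/\sqrt L=\sqrt2$, we obtain
$$ n\,\E\sum_y\nu(y)^2\le\frac n{n-2T-2k}+Ce^{-hv\lambda/2}
\le1+Ck^{-c}+Ce^{-c\lambda}. $$
By the Cauchy--Schwarz inequality,
$$ \norm{\mu_t-\pi}^2
\le\Big(\sum_y\big(\tfrac1n-\nu(y)\big)_+\Big)^2
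\le n\sum_y\nu(y)^2-2\sum_y\nu(y)+1. $$
The expectation of the right side is at most
$2\Pr[\mathcal T^c]+Ck^{-c}+Ce^{-c\lambda}$. Jensen's inequality and
Lemma \ref{lem:couple} complete the proof.
\end{proof}

\subsection{Upper Bound from All Vertices}\label{sec:all}

\begin{prop}\label{prop:upper}
For every $0<\eps<1$ and $\eta>0$,
$$ \lim_{n\to\infty}\Pr[\tau(\eps)\le(1+\eta)t_1]=1. $$
\end{prop}

\begin{proof}
We may assume that $\eta<1/2$. Set
$$ t=\lceil t_0+\eta L\log n\rceil,\qquad
t'=\Big\lceil\frac Lv(\log k+2\eta\log n)\Big\rceil,\qquad
U=\{y:\ d_y(t)\le\eps\}. $$
We will show that a.a.s.
\begin{equation}\label{eq:hit}
\max_x\Q^G_x[X\text{ does not visit $U$ by time }t']\le2\eps.
\end{equation}
The strong Markov property then gives $\max_xd_x(t+t')\le3\eps$. Since
$t+t'\le(1+C\eta)t_1$, and $\eps,\eta$ are arbitrary, this suffices.

\medskip\noindent{\bf Step 1: good endpoints.}
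Call an endpoint at $w$ \emph{good} if there is no hub in $(w,w+\ell]$
and $w+\ell\in U$. We claim that for some constant $K$, a.a.s.\ among
any $2K$ cyclically consecutive endpoints there is one whose partner
is good.

For feasible $G$ define
$$ \varphi_G(y)=d_y(t)+\Q^G_y[X\text{ visits }y-\ell\text{ by time }t]
+\mathbf 1\{[y-\ell,y]\text{ contains a hub}\}, $$
and let $\bar\varphi_G$ be its average over $y$. By rotation
invariance, Proposition \ref{prop:fixedupper} and Lemma
\ref{lem:couple}, there is $\kappa=\kappa(\eta)\in(0,1/8)$ with
$\E[\bar\varphi_G;\,G\text{ feasible}]\le k^{-3\kappa}$. So a.a.s.\
$G$ is feasible and $\bar\varphi_G\le k^{-2\kappa}$.

Fix an even integer $K\ge4/\kappa$, and let $G'$ be obtained from such
a $G$ by deleting any $K$ chords. The walks in $G$ and $G'$ can be
coupled to agree until they visit a deleted endpoint. From a uniform
starting point this happens by time $t$ with probability at most
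$2KT/n$, by stationarity. Thus
\begin{equation}\label{eq:avg}
G'\text{ is feasible and }\bar\varphi_{G'}\le2k^{-2\kappa}.
\end{equation}

Now fix indices $j_1,\ldots,j_K$ belonging to distinct chords, and let
$G'$ be the graph without these chords. Condition on $G'$, assumed to
satisfy \eqref{eq:avg}, and on the points $u_i=z_{j_i}$. The partners
$w_i=z_{j_i^*}$ remain independent and uniform. Put $y_i=w_i+\ell$ and
$$ f(y,z)=\Q^{G'}_y[X\text{ visits $z$ by time }t]
+\mathbf 1\{z\in[y-\ell,y]\}. $$
Double stochasticity gives $\sum_yf(y,z)\le t+\ell+2\le T$ for every
$z$. Comparing the walks in $G$ and $G'$ as above, we see that if $G$
is feasible and $w_i$ is not good, then one of the following events
occurs:
\begin{align*}
A_i^-&=\Big\{\varphi_{G'}(y_i)+\sum_{m=1}^Kf(y_i,u_m)
+\sum_{m<i}f(y_i,w_m)>\eps/2\Big\},\\
A_i^+&=\Big\{\sum_{m>i}f(y_i,w_m)>\eps/2\Big\}.
\end{align*}
The event $A_i^-$ is determined by $w_1,\ldots,w_i$. By Markov's
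inequality, its probability given $w_1,\ldots,w_{i-1}$ is at most
$$ \frac2\eps\Big(2k^{-2\kappa}+\frac{2KT}n\Big)\le k^{-\kappa}. $$
The same holds for $A_i^+$ when the partners are exposed in reverse
order. If no $w_i$ is good, then at least $K/2$ events of the same
sign occur. This has probability at most
$2^{K+1}k^{-\kappa K/2}\le2^{K+1}k^{-2}$.

The points $u_1,\ldots,u_K$ lie in a common interval of at most
$\Lambda=5KL\log k$ vertices with probability at most
$(2\Lambda/n)^{K-1}$. A union bound over the indices gives
$$ (2k)^K(2\Lambda/n)^{K-1}\,2^{K+1}k^{-2}
=O\big(k^{-1}\log^{K-1}k\big)=o(1). $$
So a.a.s.\ any $K$ endpoints of distinct chords in such an interval
include one with a good partner. Each gap between consecutive
endpoints exceeds $2L\log k$ with probability $O(k^{-2})$, so a.a.s.\
none does. Then any $2K$ consecutive endpoints lie in such an
interval, and $K$ of them belong to distinct chords. This proves the
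claim.

\medskip\noindent{\bf Step 2: boundedly many hubs suffice.}
Cut the trajectory of $X$ at its first visit to a hub, and afterwards
whenever it reaches a hub different from the last one visited. Call
the pieces \emph{legs}. A leg that starts at a hub ends at the next
hub clockwise with probability at least $p(1-q/p)=v$. It crosses a
prescribed chord at that hub, other than a loop, with probability at
least $a$. A leg that starts at a good endpoint $w$ visits $w+\ell$
with probability at least $v$.

On the event of Step 1, the walk from any hub therefore visits $U$
within $2K+2$ legs with probability at least $av^{2K+1}$. So there is
a constant $M=M(K,\eps)$ such that, from any vertex, the walk visits
$U$ during its first $M$ legs with probability at least $1-\eps$.

\medskip\noindent{\bf Step 3: the contracted graph.}
Write $z_j=\lfloor nV_j\rfloor$, where the $V_j$ are independent and
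uniform in $[0,1)$, and order the endpoints cyclically according to
the $V_j$. They cut the cycle into $2k$ \emph{arcs}, some possibly of
length zero. Replace each arc by one edge. The resulting cubic
multigraph $\Gamma$ is a $2k$-cycle with a uniform perfect matching.
Put $M'=(D+1)M$. Call an arc \emph{long} if its length is at least
$\eta L\log n/(4M')$. We claim that a.a.s.
\begin{enumerate}
\item[(a)] in every connected set of at most $M'$ edges of $\Gamma$,
the arcs have total length at most $L(\log k+\eta\log n)$;
\item[(b)] no long arc lies on a cycle of $\Gamma$ with at most $M'$
edges.
\end{enumerate}

In this step constants may depend on $M'$ and $\eta$. The circular
spacings of the $V_j$ are uniform on the simplex and independent of
$\Gamma$. Each arc length differs by less than $1$ from $n$ times the
corresponding spacing. For $1\le m\le M'$ and $1\le y\le2\log n$, the
sum of $m$ prescribed spacings exceeds $y/(2k)$ with probability
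\begin{equation}\label{eq:spacing}
\Pr[\mathrm{Bin}(2k-1,y/(2k))<m]\le Cy^me^{-y}.
\end{equation}
There are $O(k)$ connected sets as in (a). Taking
$y=\log k+\frac\eta2\log n$ proves (a).

A cycle as in (b) with $m$ matching edges has $m\ge1$, and is
specified by $m$ short paths in the $2k$-cycle. There are $O(k^m)$
choices, and each occurs with probability $O(k^{-m})$. So the expected
number of such cycles is bounded. By \eqref{eq:spacing} a prescribed
arc is long with probability $o(1)$, and (b) follows.

\medskip\noindent{\bf Step 4: the duration of $M$ legs.}
Let $\hat S_u$ be the number of clockwise steps minus the number of
counterclockwise steps of $X$ along the cycle up to time $u$. For
every feasible graph and every starting point, $\hat S$ is a copy of
$S$. So with probability $1-o(1)$ it never falls $\ell$ below its
running maximum up to time $t'$, and
\begin{equation}\label{eq:progress}
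\hat S_{t'}\ge L\big(\log k+\tfrac32\eta\log n\big).
\end{equation}
Assume this, together with (a) and (b), and suppose that fewer than
$M$ legs are complete at time $t'$.

The trajectory then gives a walk in $\Gamma$ with at most $M'$ edges.
A complete leg between hubs gives one arc or chord, preceded by fewer
than $D$ arcs of length zero. An initial or unfinished leg is counted
as a full clockwise traversal of its arc if its displacement is
positive, and is dropped otherwise. Thus $\hat S_{t'}$ is at most the
total length of the arcs traversed clockwise, with multiplicity.

A long arc has length more than $\ell$, so it is never traversed
counterclockwise. By (b), it is then traversed at most once. Using
(a) for the long arcs, we get
$$ \hat S_{t'}\le L(\log k+\eta\log n)+M'\cdot\frac{\eta L\log n}{4M'},
$$
which contradicts \eqref{eq:progress}. So the first $M$ legs are
complete by time $t'$ with probability $1-o(1)$, uniformly in the
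starting point. With Step 2 this proves \eqref{eq:hit}.
\end{proof}

\section{Lower Bound}

Before time $t_0$ there are too few likely routes to cover the cycle.
An initial stretch of $g$ vertices without hubs delays this by $g/v$
steps.

\begin{prop}\label{prop:fixedlower}
If $0\le g\le L\log k$, $\sqrt{\log n}\le\lambda\le\frac12\log n$ and
$t=\lfloor t_0+g/v-\lambda L\rfloor$, then
$$ \E_g\,d_0(t)\ge1-Ck^{-c}-Ce^{-c\lambda^2/\log n}. $$
\end{prop}

\begin{proof}
We have $L\le t\le T/2$, $s_+\ge g$, and
$h(s_+-g)/L=H-hv\lambda+o(1)$. Given $G$, consider all regular routes
with $J_{s_+}\le H-hv\lambda/2$. Let $A$ be the set of vertices that
they occupy at times in $[s_-,s_+]$. By \eqref{eq:J} and \eqref{eq:S},
$$ \E_g\,\mu_t(A)\ge1-Ck^{-c}-2e^{-c\lambda^2/\log n}. $$
Each of these trajectories, stopped at time $s_+$, has probability at
least $e^{-H+hv\lambda/2}$ given $G$. So there are at most
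$e^{H-hv\lambda/2}$ of them, and
$$ \pi(A)\le\frac{(s_+-s_-+1)\,e^{H-hv\lambda/2}}n
\le C(\log n)^{3/2}e^{-hv\lambda/2}\le Ce^{-c\lambda}. $$
For feasible $G$ we have
$d_0(t)\ge\mu_t(A)-\pi(A)-\norm{P^t(0,\cdot)-\mu_t}$. Now apply Lemma
\ref{lem:couple}.
\end{proof}

Propositions \ref{prop:fixedupper} and \ref{prop:fixedlower}, with
$g=0$, imply \eqref{eq:fixed} because $d_0(t)$ is monotone. For the
worst starting point we take $g$ close to the length of the longest
arc.

\begin{prop}\label{prop:lower}
For every $0<\eps<1$ and $\eta>0$,
$$ \lim_{n\to\infty}\Pr[\tau(\eps)\ge(1-\eta)t_1]=1. $$
\end{prop}

\begin{proof}
Assume $\eta<1/2$, and set $g=\lfloor(1-\eta)L\log k\rfloor$ and
$t=\lfloor t_0+g/v-\eta L\log n\rfloor$. Fix $\lfloor n/g\rfloor$
disjoint intervals of $g$ vertices, and let $Y$ be the number of them
that contain no hub. Then
$$ \E Y=\lfloor n/g\rfloor(1-g/n)^{2k}\ge\frac{ck^\eta}{\log k}
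\to\infty. $$
Since $1-2g/n\le(1-g/n)^2$, the indicators of these events are
negatively correlated. Hence $\mathrm{Var}\,Y\le\E Y$, and
$Y\ge\frac12\E Y$ a.a.s.

Let $Y'$ count the intervals without hubs whose first vertex $x$
satisfies $d_x(t)\le\eps$. By rotation invariance, Markov's inequality
and Proposition \ref{prop:fixedlower},
$$ \E Y'=\E Y\cdot\Pr_g[d_0(t)\le\eps]=o(\E Y). $$
So $Y'<Y$ a.a.s., and then $\tau(\eps)>t\ge(1-C\eta)t_1$. Since $\eta$
is arbitrary, the proposition follows.
\end{proof}

\section{A Quadratic Speed-Up}\label{sec:speed}

Finally we compare the drifting walk with other choices of transition
probabilities. By a \emph{chain on $G$} we mean any Markov chain with
uniform stationary distribution that moves only along edges of $G$ or
stays in place. Its transition probabilities may depend on the whole
graph. Mixing times in this section are taken with $\eps=1/4$. The
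lower bounds below use a long chordless arc, as in \cite{G14}. The new
part is the matching upper bound.

\begin{prop}
Let $k=\lceil n^\gamma\rceil$ with $0<\gamma<1$. There are $c,C>0$,
depending only on $\gamma$, such that a.a.s.\ the following hold. The
smallest mixing time of a chain on $G$ lies between
$cn^{1-\gamma}\log n$ and $Cn^{1-\gamma}\log n$. Every reversible
chain on $G$ has mixing time at least $c(n^{1-\gamma}\log n)^2$.
\end{prop}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}, with any
$\delta<1-\gamma$ and any permitted $p,q,a$. By the proof of
Proposition \ref{prop:lower}, a.a.s.\ there is an interval $I$ of
$g=\lfloor\frac12L\log k\rfloor$ vertices that contains no hub. Any
chain on $G$ started at its middle stays in $I$ for at least $g/3$
steps, while $\pi(I)=o(1)$. So its mixing time is at least $g/3$.

Now consider a reversible chain on $G$. We may assume that it is
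irreducible and aperiodic, since otherwise its mixing time is
infinite. Let $f(x)$ be the cyclic distance from $x$ to the complement
of $I$. It vanishes at every hub, and changes by at most $1$ along
each edge of the cycle. So its Dirichlet form is at most $(g+2)/n$,
while its variance under $\pi$ is at least $cg^3/n$. The spectral gap
is therefore at most $C/g^2$. The mixing time of a reversible chain is
at least $(\mathrm{gap}^{-1}-1)\log2$ \cite[Theorem 12.5]{LP}, which
here is at least $cg^2$.
\end{proof}

\end{document}
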